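\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\du}{\,\mathrm{d}}
\newcommand{\J}{\mathrm{J}}

\begin{document}

\title{A Short Proof of Improved Prediction for Independent Poisson Processes Under Kullback--Leibler Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The prediction of independent Poisson counts under Kullback--Leibler (K-L) loss is considered. Li and Komaki showed that a superharmonic prior satisfying a boundary condition improves on the Jeffreys prior, for equal and for different durations. This paper gives one short proof of both results. Given the total of the observed and future counts, the observed counts are binomial. The comparison of risks then reduces to the monotonicity of a finite sum that involves neither the unknown parameter nor a logarithm. No infinite series is differentiated, and no growth estimate for the marginal likelihood is needed. The proof also dispenses with the integrability conditions on the derivatives of the prior, and it applies directly to singular shrinkage priors.
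\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that counts $x=(x_1,\dots,x_d)$ have been observed and that counts $y=(y_1,\dots,y_d)$ are to be predicted. All $2d$ counts are independent, with
\begin{equation*}
x_i\sim\mathrm{Po}(r\lambda_i),\qquad y_i\sim\mathrm{Po}(s\lambda_i),
\end{equation*}
where the durations $r,s>0$ are known and the intensities $\lambda_i$ are unknown. A prior $\pi$ yields a Bayesian predictive distribution, whose performance is measured by its Kullback--Leibler (K-L) risk:
\begin{equation*}
p_\pi(y\mid x)=\frac{\int p(x,y\mid\lambda)\pi(\lambda)\du\lambda}{\int p(x\mid\lambda)\pi(\lambda)\du\lambda},
\qquad
R(\lambda,p_\pi)=\E_\lambda\log\frac{p(y\mid\lambda)}{p_\pi(y\mid x)}.
\end{equation*}
The benchmark is the predictive distribution $p_\J$ obtained from the Jeffreys prior $\pi_\J(\lambda)=\prod_i\lambda_i^{-1/2}$. One predictive distribution \emph{weakly dominates} another if its risk is never larger, and \emph{dominates} it if the risk is also smaller for some $\lambda$.

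For the normal model, Komaki~\cite{K01} improved on the uniform prior by using Stein's harmonic prior, and George et al.~\cite{GLX} extended this to superharmonic priors. For the Poisson model, Komaki~\cite{K04} found shrinkage priors that improve on $\pi_\J$, and later treated different durations by introducing harmonic time~\cite{K15}. Li and Komaki~\cite{LK} established the general result for superharmonic priors. They have since studied Gamma models, using priors that are potentials of a Markov transition~\cite{LK26}.

The proof in~\cite{LK}, which is the only earlier proof known to us, follows the method of~\cite{GLX}. The expected logarithm of a ratio of marginal likelihoods is differentiated with respect to the duration. This expectation is an infinite series, and two-sided growth bounds on the ratio are derived to justify termwise differentiation. Superharmonicity enters through two integrations by parts with iterated limits at the boundary. The complete argument uses six auxiliary lemmas for equal durations and six more for different durations.

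In this paper, we condition on $x+y$ and leave the logarithm until the last step. We show that
\begin{equation}\label{eq:key}
\E\biggl[\frac{p_\J(y\mid x)}{p_\pi(y\mid x)}\biggm| x+y\biggr]\le1 .
\end{equation}
The left-hand side is a finite sum that does not depend on $\lambda$, and dominance follows from $\log w\le w-1$. This proves Theorems~1 and~2 of~\cite{LK} together, with both parts of each and with strict dominance.

Several ingredients come from earlier work. The function $F$ below, its relation to the predictive distribution, and the formula for its derivative appear in~\cite{LK}, and the path between the durations is the harmonic time of~\cite{K15}. In the normal model, Matsuda and Komaki~\cite{MK} compare risks by mean-value inequalities, and Maruyama and Ohnishi~\cite{MO} work conditionally on the combined sufficient statistic. The identity \eqref{eq:kernel} is a form of the intertwining between birth--death chains and squared Bessel processes of Miclo and Patie~\cite{MP}, who also study binomial thinning of these chains. Our contribution is the route through \eqref{eq:key}. Every identity that it uses is verified here.

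Sections~\ref{sec:same} and~\ref{sec:different} state the results for equal and different durations. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} discusses the method. The proofs are in the Appendix.

\section{Improved Bayesian Prediction With Equal Durations}
\label{sec:same}

Let $\mathbb N=\{0,1,2,\dots\}$ and $Q=[0,\infty)^d$, and in this section put $\theta_i=\sqrt{\lambda_i}$. We write $p_{f,\J}$ for the predictive distribution based on the prior $f(\theta)\pi_\J(\lambda)\du\lambda$. Throughout, $f\ge0$ is measurable, is not zero almost everywhere, and satisfies
\begin{equation}\label{eq:reg}
\int_Q f(\theta)e^{-\epsilon\|\theta\|^2}\du\theta<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
For $z\in\mathbb N^d$ and $t\in(0,\infty)^d$, define
\begin{equation}\label{eq:F}
F(z,t)=\int f(\theta)\prod_{i=1}^d\frac{t_i^{z_i+1/2}\lambda_i^{z_i-1/2}e^{-t_i\lambda_i}}{\Gamma(z_i+1/2)}\du\lambda>0 .
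\end{equation}
A scalar $t$ stands for $(t,\dots,t)$. Condition \eqref{eq:reg} says exactly that $F$ is finite. It is equivalent to the first regularity condition of~\cite{LK}, and it is needed for \eqref{eq:cond1} below to make sense. With $\delta_i$ the $i$th unit vector, set
\begin{equation*}
L_iF(z,t)=z_i\{F(z,t)-F(z-\delta_i,t)\}+(z_i+\tfrac12)\{F(z,t)-F(z+\delta_i,t)\},
\end{equation*}
where the first term is zero if $z_i=0$.

\begin{theorem}[Li and Komaki~\cite{LK}]\label{thm:same}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item Suppose that
\begin{equation}\label{eq:cond1}
\sum_{i=1}^d L_iF(z,t)\ge0\qquad\text{for all }z\in\mathbb N^d\text{ and all scalars }t>0 .
\end{equation}
Then $p_{f,\J}$ weakly dominates $p_\J$. If in addition $F(\cdot,r)$ is not constant, then $R(\lambda,p_{f,\J})<R(\lambda,p_\J)$ for every $\lambda\in(0,\infty)^d$.
\item Condition \eqref{eq:cond1} holds if $f\in\mathcal C^2(Q)$ and
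\begin{equation}\label{eq:super}
\Delta f\le0\ \text{ on }Q,\qquad
\frac{\partial f}{\partial\theta_i}\le0\ \text{ on }Q\cap\{\theta_i=0\},\quad i=1,\dots,d .
\end{equation}
\end{enumerate}
\end{theorem}

In~\cite{LK}, Part~2 carries two further hypotheses, namely the analogues of \eqref{eq:reg} for $|\partial f/\partial\theta_i|$ and $|\partial^2f/\partial\theta_i^2|$. They are not needed here.

The duration at which nonconstancy is checked does not matter, because $F(\cdot,t)\equiv C$ for a single $t$ forces $f=C$ almost everywhere. Indeed, all moments of the signed measure $(f-C)\prod_i\lambda_i^{-1/2}e^{-t_i\lambda_i}\du\lambda$ then vanish. By \eqref{eq:reg}, its Laplace transform is analytic near the origin, so the measure is zero.

\section{Improved Bayesian Prediction With Different Durations}
\label{sec:different}

Now let $x_i\sim\mathrm{Po}(r_i\lambda_i)$ and $y_i\sim\mathrm{Po}(s_i\lambda_i)$, and regard $r$ and $s$ as vectors. In this section,
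\begin{equation*}
\gamma_i=\frac1{r_i}-\frac1{r_i+s_i},\qquad \theta_i=\sqrt{\lambda_i/\gamma_i}.
\end{equation*}
The definitions of $p_{f,\J}$, $F$ and $L_iF$ carry over with this $\theta$. The $\gamma_i$ stay fixed as $t$ varies.

\begin{theorem}[Li and Komaki~\cite{LK}]\label{thm:different}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item Suppose that
\begin{equation}\label{eq:cond2}
\sum_{i=1}^d\gamma_it_i\,L_iF(z,t)\ge0\qquad\text{for all }z\in\mathbb N^d,\ t\in(0,\infty)^d .
\end{equation}
Then $p_{f,\J}$ weakly dominates $p_\J$. If in addition $F(\cdot,r)$ is not constant, then $R(\lambda,p_{f,\J})<R(\lambda,p_\J)$ for every $\lambda\in(0,\infty)^d$.
\item Condition \eqref{eq:cond2} holds if $f\in\mathcal C^2(Q)$ satisfies \eqref{eq:super}.
\end{enumerate}
\end{theorem}

The same proof covers priors that are not smooth. Recall that a function $f:\mathbb R^d\to(0,\infty]$ is \emph{superharmonic} if it is lower semicontinuous, is not identically $\infty$, and its mean over each sphere is at most its value at the center.

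\begin{corollary}\label{cor}
Let $d\ge3$, and let $f:\mathbb R^d\to(0,\infty]$ be superharmonic and even in each coordinate. Then \eqref{eq:reg} holds, and $p_{f,\J}$ weakly dominates $p_\J$ in the setting of either theorem. It dominates $p_\J$ unless $f$ is constant almost everywhere.
\end{corollary}

\section{Examples}
\label{sec:examples}

Let $A\subset\mathbb R^d$ be an affine subspace of dimension $k$, and let $0<\alpha\le(d-k-2)/2$. The function $\operatorname{dist}(\theta,A)^{-2\alpha}$ is superharmonic, and hence so is
\begin{equation*}
f(\theta)=\sum_{a\in\{1,-1\}^d}\operatorname{dist}\bigl((a_1\theta_1,\dots,a_d\theta_d),A\bigr)^{-2\alpha}.
\end{equation*}
This function is even in each coordinate and tends to infinity near $A$. Corollary~\ref{cor} therefore gives dominance for $f$, and for any finite sum of such functions. These are the point, subspace and mixed subspace shrinkage priors of~\cite[Propositions~1--3]{LK}. No smoothing of the prior is required.

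\section{Discussion}
\label{sec:discussion}

The simplification comes from the order of the steps. When the logarithm is taken first, one must differentiate an infinite series that is nonlinear in $f$. After conditioning on $x+y$, the denominator of the ratio $p_\J/p_{f,\J}$ is fixed, and what remains is a finite sum that is linear in $f$. Its derivative is an average of the very expression that the hypothesis assumes to be nonnegative. In Part~2, both derivatives are placed on the kernel, so only the integrability of $f$ itself is used.

Inequality \eqref{eq:key} also says more than dominance. By Markov's inequality, for every $\lambda$ and every $a>0$, the probability that $\log p_\J(y\mid x)$ exceeds $\log p_{f,\J}(y\mid x)$ by $a$ or more is at most $e^{-a}$.

The method does not produce the exact formula for the derivative of the risk difference that~\cite{LK} also applies to point estimation. The near-minimaxity bound of~\cite{Li} and~\cite[Theorem~3]{LK} is a separate statement about $p_\J$, which we have neither used nor reproved. It passes to every predictive distribution that weakly dominates $p_\J$.

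\appendices

\section{Proof of Theorems~\ref{thm:same} and~\ref{thm:different}}

For Theorem~\ref{thm:same}, put $r_i=r$, $s_i=s$, $\gamma_i=1$ and $T=1/r-1/(r+s)$. For Theorem~\ref{thm:different}, put $T=1$. In both cases $\theta_i=\sqrt{\lambda_i/\gamma_i}$, and the path defined by
\begin{equation}\label{eq:path}
\frac1{t_i(\tau)}=\frac1{r_i}-\gamma_i\tau,\qquad 0\le\tau\le T,
\end{equation}
runs from $r$ to $r+s$ with $\dot t_i=\gamma_it_i^2$. Part~1 uses \eqref{eq:cond2} only on this path. For Theorem~\ref{thm:same} the path consists of scalars, for which \eqref{eq:cond2} is \eqref{eq:cond1} multiplied by $t$. Thus one argument proves both theorems.

\subsection{Proof of Part 1}

Under $\pi_\J$, the posterior given $x$ is the product of gamma densities in \eqref{eq:F} with $(z,t)=(x,r)$. The posterior given $(x,y)$ is the same product with $(z,t)=(x+y,r+s)$. Replacing $\pi_\J$ by $f\pi_\J$ therefore multiplies the marginal of $x$ by $F(x,r)$, and that of $(x,y)$ by $F(x+y,r+s)$. Hence
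\begin{equation*}
W\coloneqq\frac{p_\J(y\mid x)}{p_{f,\J}(y\mid x)}=\frac{F(x,r)}{F(x+y,r+s)} .
\end{equation*}
Step~1 proves \eqref{eq:key}, and Step~2 deduces dominance.

\subsubsection*{Step 1}
Fix $z\in\mathbb N^d$ and define
\begin{equation*}
H(t)=\sum_{x\le z}B(x,t)F(x,t),\qquad
B(x,t)=\prod_{i=1}^d\binom{z_i}{x_i}\Bigl(\frac{t_i}{r_i+s_i}\Bigr)^{x_i}\Bigl(1-\frac{t_i}{r_i+s_i}\Bigr)^{z_i-x_i},
\end{equation*}
with $B(x,t)=0$ unless $0\le x\le z$ coordinatewise. The conditional law of $x$ given $x+y=z$ is $B(\cdot,r)$, while $B(\cdot,r+s)$ is the point mass at $z$. So $\E[W\mid x+y=z]=H(r)/H(r+s)$, and we must show that $H(r)\le H(r+s)$.

The two factors in $H$ satisfy
\begin{align*}
t_i\frac{\partial B}{\partial t_i}(x,t)&=x_iB(x,t)-(x_i+1)B(x+\delta_i,t),\\
t_i\frac{\partial F}{\partial t_i}(x,t)&=(x_i+\tfrac12)\{F(x,t)-F(x+\delta_i,t)\}.
\end{align*}
The first identity follows from $(z_i-x_i)\binom{z_i}{x_i}=(x_i+1)\binom{z_i}{x_i+1}$. For the second, $t_i\,\partial/\partial t_i$ multiplies the integrand in \eqref{eq:F} by $x_i+\frac12-t_i\lambda_i$, and \eqref{eq:reg} provides domination locally uniformly in $t$. The product rule and a shift of the summation index give
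\begin{equation*}
t_i\frac{\partial H}{\partial t_i}(t)=\sum_{x\le z}B(x,t)\,L_iF(x,t).
\end{equation*}
Along the path \eqref{eq:path} we have $B\ge0$, so by \eqref{eq:cond2},
\begin{equation*}
\frac{\mathrm d}{\mathrm d\tau}H(t(\tau))=\sum_{x\le z}B(x,t)\sum_{i=1}^d\gamma_it_i\,L_iF(x,t)\ge0 .
\end{equation*}
Thus $H(r)\le H(r+s)$, and $\E_\lambda W\le1$ for every $\lambda$.

\subsubsection*{Step 2}
The risk of $p_\J$ is finite, since the logarithms of the Poisson probability $p(y\mid\lambda)$ and the negative binomial probability $p_\J(y\mid x)$ are $O(1+\|x\|^2+\|y\|^2)$ on the support of $(x,y)$. Using $\log w\le w-1$, we obtain
\begin{equation*}
R(\lambda,p_{f,\J})-R(\lambda,p_\J)=\E_\lambda\log W\le\E_\lambda W-1\le0 .
\end{equation*}
If the risks are equal, then $W=1$ almost surely. For $\lambda\in(0,\infty)^d$, this means that $F(x,r)=F(x+y,r+s)$ for all $x,y\in\mathbb N^d$. Taking $(x,y)=(z,0)$ and then $(x,y)=(0,z)$ yields $F(z,r)=F(z,r+s)=F(0,r)$, so $F(\cdot,r)$ is constant. \hfill\IEEEQED

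\subsection{Proof of Part 2}

Step~1 writes the left-hand side of \eqref{eq:cond2} as one integral, and Step~2 determines its sign.

\subsubsection*{Step 1}
Substituting $\lambda_i=\gamma_i\theta_i^2$ in \eqref{eq:F} gives $F(z,t)=\int_QfK\du\theta$, where
\begin{equation*}
K(\theta)=\prod_{i=1}^dk_{z_i}(\theta_i;\gamma_it_i),\qquad
k_n(u;c)=\frac{2c^{n+1/2}u^{2n}e^{-cu^2}}{\Gamma(n+1/2)} .
\end{equation*}
We differentiate twice in $u$ and use $cu^2k_n=(n+\frac12)k_{n+1}$ to obtain
\begin{equation}\label{eq:kernel}
k_n''=\Bigl\{\frac{2n(2n-1)}{u^2}-2c(4n+1)+4c^2u^2\Bigr\}k_n
=-4c\bigl\{n(k_n-k_{n-1})+(n+\tfrac12)(k_n-k_{n+1})\bigr\},
\end{equation}
where terms with the factor $n$ are zero if $n=0$. Consequently,
\begin{equation*}
\sum_{i=1}^d\gamma_it_i\,L_iF(z,t)=-\frac14\int_Qf\,\Delta K\du\theta .
\end{equation*}

\subsubsection*{Step 2}
Let $\chi\ge0$ be a smooth radial function with compact support that equals $1$ near the origin, and put $\phi_m(\theta)=\chi(\theta/m)K(\theta)$ for $m\ge1$. The function $\phi_m$ is nonnegative and even in each coordinate, so its normal derivative vanishes on the faces of $Q$. Green's formula and \eqref{eq:super} give
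\begin{equation}\label{eq:green}
\int_Qf\,\Delta\phi_m=\int_Q\phi_m\,\Delta f+\sum_{i=1}^d\int_{Q\cap\{\theta_i=0\}}\phi_m\frac{\partial f}{\partial\theta_i}\le0 .
\end{equation}
Since $K$ is a polynomial times a Gaussian, $|\Delta\phi_m|\le Ce^{-\epsilon\|\theta\|^2}$ for some $C,\epsilon>0$ independent of $m$. Also, $\Delta\phi_m\to\Delta K$ pointwise as $m\to\infty$. By \eqref{eq:reg} and dominated convergence, $\int_Qf\,\Delta K\le0$, which is \eqref{eq:cond2}. \hfill\IEEEQED

\section{Proof of Corollary~\ref{cor}}

Choose $\eta$ with $f(\eta)<\infty$. The means of $f$ over spheres centered at $\eta$ are at most $f(\eta)$, so integration in polar coordinates about $\eta$ gives \eqref{eq:reg}. We use the standard fact that a superharmonic $f$ satisfies $\int_{\mathbb R^d}f\,\Delta\phi\le0$ for every smooth $\phi\ge0$ with compact support~\cite[Ch.~4]{AG}. By symmetry,
\begin{equation*}
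\int_Qf\,\Delta\phi_m=2^{-d}\int_{\mathbb R^d}f\,\Delta\phi_m\le0 .
\end{equation*}
This replaces \eqref{eq:green}, the only place where Part~2 used smoothness, so \eqref{eq:cond2} holds. Part~1 and the remark on nonconstancy after Theorem~\ref{thm:same} complete the proof. \hfill\IEEEQED

\end{document}
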